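\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\rP}{\mathrm P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\diverg}{\operatorname{div}}

\title{A sharp oracle inequality for data driven estimation\\ of the Laplace-Beltrami operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph Laplacian approximates the Laplace-Beltrami operator only if its bandwidth is well chosen. Chazal, Giulini and Michel proved an oracle inequality for a selection rule that requires knowledge of the manifold and of several constants. We give a rule that uses only the sample, the values of the function on the sample, and the dimension. It satisfies an oracle inequality with leading constant $1+o(1)$ against the actual loss of the best bandwidth in $(0,\infty)$. For a positive $C^2$ density and every $C^3$ function outside a countable union of finite-dimensional spaces, the ratio of the two losses tends to one almost surely. The rule also attains the minimax rates. On products of two-dimensional spheres, and for smooth enough data, no estimator can improve the exponent of the remainder term.
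\end{abstract}

\section{Introduction}

Much of the geometry of a Riemannian manifold is encoded in its Laplace-Beltrami operator. When the manifold is seen only through a point cloud, this operator is replaced by a graph Laplacian, as in Laplacian eigenmaps \cite{BN03} and diffusion maps \cite{CL06}.

For a bandwidth fixed in advance, the quality of this replacement is well understood. Pointwise and uniform convergence are studied in \cite{GK06,Sin06,HAL07} and, more recently, in \cite{BP26}. Minimax rates for the spectrum are obtained in \cite{GLV25,CD25}.

These results do not say which bandwidth to use on a given sample. Let $X_1,\dots,X_n$ be independent points with density $p$ on a $d$-dimensional submanifold $M\subset\R^m$, and let $f:M\to\R$. The unnormalized graph Laplacian is
\begin{equation}\label{eq:gl}
\hat\Delta_hf(y)=\frac1{nh^{d+2}}\sum_{i=1}^nK\Big(\frac{y-X_i}h\Big)[f(X_i)-f(y)],\qquad K(y)=\frac{e^{-|y|^2/4}}{(4\pi)^{d/2}}.
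\end{equation}
Practical criteria for the bandwidth of a graph Laplacian are proposed in \cite{LW10,PM14}. For density estimation on manifolds, bandwidth selection is analyzed in \cite{BH21,LRLJ26}. The only oracle inequality for \eqref{eq:gl} that we know of is due to Chazal, Giulini and Michel \cite{CGM16}. Using Lepski's method, they bound the $L^2(M)$ error of the selected estimator by
\[
\inf_h\big\{3D(h)+(1+\sqrt2)\sqrt{bV(h)}\big\},
\]
where $h$ ranges over a finite set, $D$ and $V$ are upper bounds on the bias and the variance, and $b$ is a tuning constant. They deduce the rate $n^{-1/(d+4)}$ for $p\in C^2$ and $f\in C^3$. Their rule involves integrals over $M$, geometric constants of $M$, and a bound on the derivatives of $f$. They leave open the treatment of empirical norms and the calibration of the constants.

We construct a rule that needs none of these unknown quantities, and prove a stronger inequality for it (Theorem~\ref{thm:oracle}). The leading constant tends to one, the benchmark is the actual loss rather than an upper bound, and all $h>0$ compete. Under the smoothness assumed in \cite{CGM16}, this gives asymptotic optimality for all but exceptional $f$ (Theorem~\ref{thm:ratio}). This is the analogue of the theorems of Stone \cite{Sto84} for densities and of H\"ardle, Marron and Wand \cite{HMW90} for their derivatives. We also obtain the minimax rate for every smoothness, by using kernels of high enough order (Theorem~\ref{thm:minimax}), and a lower bound on the remainder term (Theorem~\ref{thm:lower}).

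Several ingredients are borrowed. Comparison with an overfitted estimator is the principle of Lacour, Massart and Rivoirard \cite{LMR17}. Selection through the worst pairwise comparison follows Baraud \cite{Bar11}. Combining bandwidths to cancel bias goes back to Schucany and Sommers \cite{SS77}, and replacing the loss by its mean is a classical step \cite{MH86}. The difficulty here is that $M$ and the derivatives of $f$ are unknown, so the integration by parts used in \cite{HMW90} cannot be carried out on the data.

Section~\ref{sec:proc} describes the rule and Section~\ref{sec:res} states the results. Section~\ref{sec:sketch} reduces the oracle inequality to two propositions. Section~\ref{sec:sphere} gives the example behind the lower bound, and Section~\ref{sec:disc} discusses what remains open. The other proofs are in the appendices.

\section{A comparison procedure for estimating the Laplace-Beltrami operator}\label{sec:proc}

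Throughout, $M$ is a smooth, compact, connected submanifold of $\R^m$, without boundary and of known dimension $d\ge1$. Its volume measure is $\mu$, the norm of $L^q(\mu)$ is $\|\cdot\|_q$, and $\Delta=\diverg\nabla$. The sampling law is $\rP=p\mu$, and $\rP g$ means $\int g\dd\rP$. The target is
\[
Tf=p\Delta f+2\langle\nabla p,\nabla f\rangle=p^{-1}\diverg(p^2\nabla f).
\]
This is the function $p\Delta_{\rP}f$ of \cite{CGM16}, as given by the formula in normal coordinates used in their proofs. (Their displayed definition differs from that formula by a sign and by the factor $2$.)

We allow kernels of higher order. Fix an integer $k\ge1$ and set
\[
K_k(y)=\sum_{i=1}^k(-1)^{i-1}\binom ki\frac{K(y/\sqrt i)}{i^{(d+2)/2}},\qquad
a_h(y,x)=\frac1{h^{d+2}}K_k\Big(\frac{y-x}h\Big)[f(x)-f(y)].
\]
From now on $\hat\Delta_hf(y)=\frac1n\sum_ia_h(y,X_i)$, so that $k=1$ gives \eqref{eq:gl}. Write $\Delta_hf=\E\hat\Delta_hf$ and $\beta_h=\Delta_hf-Tf$, and define
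\[
L(h)=\|\hat\Delta_hf-Tf\|_2^2,\qquad
V(h)=\frac1n\int\|a_h(\cdot,x)\|_2^2\dd\rP(x),\qquad
R(h)=\|\beta_h\|_2^2+V(h).
\]
We write $\tilde a_h$ and $\tilde\beta_h$ for $a_h$ and $\beta_h$ with $k$ replaced by $\lceil(d+2)/4\rceil$.

\subsection{The procedure}

The rule estimates differences of risks. It starts from the identity
\[
\|\beta_h\|_2^2-\|\beta_{h'}\|_2^2=\int(\Delta_hf-\Delta_{h'}f)(\Delta_hf+\Delta_{h'}f-2Tf)\dd\mu .
\]
We replace $\mu$ by a weighted empirical measure, and $Tf$ by a pilot graph Laplacian with a very small bandwidth $b$. The pilot has variance of order $1/(nb^{d+2})$ at a point and need not be consistent. It appears only inside an average over the sample, however, and there the relevant quantity is $1/(n^2b^{d+2})$. We choose $b$ to make this slightly smaller than the squared distance between the two estimators under comparison.

Take four disjoint blocks of $\lfloor n/4\rfloor$ observations, with empirical measures $\rP_0,\dots,\rP_3$. Set
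\[
\cH=\{e^{j/n}:j\in\mathbb Z\}\cap[n^{-1/(d+2)},n],\qquad r=n^{-1/(d+3)},\qquad\lambda=e^{\sqrt{\log n}}.
\]
The weight and the variance estimate are
\[
w=\frac1{\hat p},\qquad\hat p(y)=\frac1{r^d}\int K\Big(\frac{y-x}r\Big)\dd\rP_0(x),\qquad
\hat V(h)=\frac1n\iint w(y)a_h(y,x)^2\dd\rP_3(y)\dd\rP_1(x).
\]
For each pair $h,h'\in\cH$, compute in turn
\begin{gather*}
\hat u(y)=\int(a_h-a_{h'})(y,x)\dd\rP_1(x),\qquad
\hat\delta=\frac1n+\rP_0(\hat u^2),\qquad
b=\Big(\frac\lambda{n^2\hat\delta}\Big)^{1/(d+2)},\\
\hat v(y)=\int(a_h+a_{h'}-2\tilde a_b)(y,z)\dd\rP_2(z),\qquad
\hat\Gamma(h,h')=\rP_3(w\hat u\hat v)+\hat V(h)-\hat V(h').
\end{gather*}
The selected bandwidth is
\begin{equation}\label{eq:rule}
\hat h=\operatorname*{arg\,min}_{h\in\cH}\ \max_{h'\in\cH}\hat\Gamma(h,h'),
\end{equation}
with ties broken in favor of the smallest value. It depends only on $d$, $k$ and the pairs $(X_i,f(X_i))$. The final estimator $\hat\Delta_{\hat h}f$ uses the whole sample.

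\subsection{Bias and variance of the graph Laplacian for smooth functions}

Let $C^t$ be the usual space of $t$ times continuously differentiable functions, understood as a H\"older space when $t$ is not an integer. For $t>2$ and $C_\cF>0$, let $\cF_t$ be the set of pairs $(p,f)$, with $p$ a density, such that
\[
\|p\|_{C^{t-1}}\le C_\cF,\qquad\|f\|_{C^t}\le C_\cF,\qquad p\ge1/C_\cF,\qquad\|\nabla f\|_2\ge1/C_\cF .
\]
The smoothness assumed in \cite{CGM16} is $t=3$. Positive constants $c,C$ may change from line to line. They may depend on $M,k,t,C_\cF$ and on the parameters $\eta,A$ below, but not on $n$, on bandwidths, or on $(p,f)\in\cF_t$.

\begin{prop}\label{prop:bv}
For $(p,f)\in\cF_t$ and all $h>0$,
\[
\|\beta_h\|_\infty\le C\min(h,1)^{\min(t-2,\,2k)},\qquad V(h)\le\frac C{nh^{d+2}}.
\]
Moreover $V(h)\ge c/(nh^{d+2})$ for $h\le c$.
\end{prop}

\noindent The proof is in Section~\ref{pf:bv}.

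\section{Results}\label{sec:res}

The remainder in our oracle inequality is
\[
\varrho_n=n^{-1+\theta}+n^{-\frac{4(t-2)}{2t+d-2}},\qquad\text{where}\qquad\frac1\theta=t+1-\frac4{d+2}.
\]

\begin{thm}\label{thm:oracle}
Let $k\ge1$, $t>2$, $\eta\in(0,1)$ and $A>0$. There is $n_0=n_0(M,k,t,C_\cF,\eta,A)$ such that for all $n\ge n_0$ and $(p,f)\in\cF_t$, with probability at least $1-n^{-A}$,
\[
\|\hat\Delta_{\hat h}f-Tf\|_2^2\le\big(1+e^{-\frac14\sqrt{\log n}}\big)\inf_{h>0}\|\hat\Delta_hf-Tf\|_2^2+n^\eta\varrho_n .
\]
\end{thm}

The rule does not depend on $t$. In particular, when $p$ and $f$ are smooth, the remainder can be taken to be $n^{-1+\eta}$ for any $\eta>0$. The next result shows that for the graph Laplacian \eqref{eq:gl} the remainder is, as a rule, already negligible when $t=3$.

\begin{thm}\label{thm:ratio}
Let $k=1$ and let $p\in C^2$ be positive. There is a countable union $\mathcal N$ of finite-dimensional subspaces of $C^3$ such that, for every $f\in C^3\setminus\mathcal N$,
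\[
\frac{\|\hat\Delta_{\hat h}f-Tf\|_2}{\inf_{h>0}\|\hat\Delta_hf-Tf\|_2}\longrightarrow1\qquad\text{almost surely.}
\]
\end{thm}

In the next two statements, $\tilde g$ ranges over all estimators, including those that know $M$ and $f$.

\begin{thm}\label{thm:minimax}
Let $2<t\le2k+2$ and let $C_\cF$ be large enough. For all large $n$,
\[
c\,n^{-\frac{t-2}{2t+d-2}}\le\inf_{\tilde g}\sup_{\cF_t}\E\|\tilde g-Tf\|_2\le\sup_{\cF_t}\big(\E L(\hat h)\big)^{1/2}\le C\,n^{-\frac{t-2}{2t+d-2}}.
\]
\end{thm}

Thus the rate $n^{-1/(d+4)}$ of \cite{CGM16} is minimax for $t=3$. With the same Gaussian kernel, our rule reaches $n^{-2/(d+6)}$ when $t=4$.

One might expect a remainder of order $1/n$ in Theorem~\ref{thm:oracle}. This is impossible, whatever the leading constant.

\begin{thm}\label{thm:lower}
Let $t>2$, $d\ge2$ and $M=\mathbb S^2\times N$, where $\mathbb S^2\subset\R^3$ is the unit sphere. Assume either that $M=(\mathbb S^2)^{d/2}$, with $k\ge1$ arbitrary, or that $4k>t(d+2)-4$. Let $C_\cF$ be large enough. For every $\Lambda\ge1$ there is $c_\Lambda>0$ such that, for all large $n$,
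\[
\inf_{\tilde g}\sup_{\cF_t}\ \mathbb P\Big(\|\tilde g-Tf\|_2^2\ge\Lambda\inf_{h>0}L(h)+c_\Lambda n^{-1+\theta}\Big)\ge c_\Lambda .
\]
\end{thm}

The first term of $\varrho_n$ is the larger one when $t\ge3+d/2$, and also when $d=2$ and $t\ge3$. In these ranges, and in the setting of Theorem~\ref{thm:lower}, the remainder of Theorem~\ref{thm:oracle} is optimal up to the factor $n^\eta$. For example, on $\mathbb S^2$ the optimal remainder is $n^{-1+1/t+o(1)}$ for every $t\ge3$.

\section{Sketch of the proof of Theorem~\ref{thm:oracle}}\label{sec:sketch}

We deduce the theorem from two propositions, which are proved in full in Appendix~\ref{app:proofs}. An event holds \emph{with overwhelming probability} if, for each $A$, its probability is at least $1-n^{-A}$ for large $n$, uniformly over $\cF_t$. Put $\epsilon=\lambda^{-1/3}$.

\begin{prop}\label{prop:loss}
With overwhelming probability,
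\begin{gather}
|L(h)-R(h)|\le\epsilon\,(R(h)+n^{-1+\eta})\quad\text{for all }h\in[n^{-1/(d+2)},n],\label{eq:LR}\\
\min_{h\in\cH}L(h)\le(1+\epsilon)\inf_{h>0}L(h)+n^{-1+\eta}.\label{eq:grid}
\end{gather}
\end{prop}

\begin{prop}\label{prop:comp}
With overwhelming probability, for all $h,h'\in\cH$,
\[
|\hat\Gamma(h,h')-R(h)+R(h')|\le\epsilon\,(R(h)+R(h')+n^\eta\varrho_n).
\]
\end{prop}

Work on both events, and let $h_*$ minimize $R$ over $\cH$. Proposition~\ref{prop:comp} and the definition \eqref{eq:rule} give
\[
(1-\epsilon)R(\hat h)-(1+\epsilon)R(h_*)-\epsilon n^\eta\varrho_n
\le\hat\Gamma(\hat h,h_*)\le\max_{h'\in\cH}\hat\Gamma(h_*,h')\le2\epsilon R(h_*)+\epsilon n^\eta\varrho_n .
\]
Hence $(1-\epsilon)R(\hat h)\le(1+3\epsilon)\min_\cH R+2\epsilon n^\eta\varrho_n$. Applying \eqref{eq:LR} on both sides and then \eqref{eq:grid}, we obtain
\[
L(\hat h)\le(1+C\epsilon)\inf_{h>0}L(h)+C\epsilon n^\eta\varrho_n+Cn^{-1+\eta}.
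\]
Since $\epsilon=o(\lambda^{-1/4})$ and $1/n=o(\varrho_n)$, the theorem follows.

\section{Illustration on the sphere}\label{sec:sphere}

In this section we prove Theorem~\ref{thm:lower}. We build one function and two densities that the sample cannot reliably distinguish. The two targets are far apart, yet each is well approximated by a graph Laplacian with a suitable bandwidth.

\subsection{Two oscillating densities}

Let $z$ be the height function on the factor $\mathbb S^2$, and let $p_0=1/\mu(M)$. Under $p_0\mu$, the variable $z$ is uniform on $[-1,1]$. If $p=p_0\Psi(z)$ and $f=\Phi(z)$, then
\begin{equation}\label{eq:zonal}
Tf=p_0\Psi^{-1}\big((1-z^2)\Psi^2\Phi'\big)'=p_0\big(\Psi\Delta f+2(1-z^2)\Psi'\Phi'\big).
\end{equation}
Fix a nonzero even function $\chi\in C_c^\infty(-1,1)$ and a constant $Q\ge1$. Set
\[
H=(Q/n)^{\theta/(d+2)},\qquad\xi=H^{-(d+2)/2},\qquad U(z)=\xi^{-t}\chi(z)\sin(\xi z),\qquad S=\xi^{-2t}H^{-4}.
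\]
By the definition of $\theta$,
\begin{equation}\label{eq:S}
S=\frac Q{nH^{d+2}}=\frac{Q\xi^2}n=Q^{1-\theta}n^{-1+\theta}.
\end{equation}
Below, $n$ is large in terms of $Q$, and the constants do not depend on $Q$. Let $\nu=\sum_{i=1}^k(-1)^{i-1}\binom ki/i=\sum_{i=1}^k1/i$, and define
\[
\Psi_1=1+U',\qquad\Psi_2=\Psi_1+\delta,\qquad\delta=-\nu H^d\Big(\frac U{1-z^2}\Big)'.
\]
Define $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(z)=\frac1{(1-z^2)\Psi_1^2}\int_z^12s\Psi_1(s)\dd s=\Psi_1^{-2}\Big(1-\frac{2zU+2\int_z^1U}{1-z^2}\Big).
\]
Since $U$ is odd, the last fraction is supported in a fixed compact subset of $(-1,1)$. Also $\|U\|_{C^t}\le C$. So both pairs $(p_0\Psi_j,\Phi)$ belong to $\cF_t$ when $C_\cF$ is large enough. As $U'^2\le C\xi^{2-2t}\le C\xi^{-t}$, we have
\begin{equation}\label{eq:Phi}
\Phi=z-2U+E,\qquad\|E'\|_\infty\le C\xi^{-t}.
\end{equation}
Moreover $\|\delta\|_\infty\le C\sqrt S/\xi$ and $(1-z^2)\delta'=\nu H^{-2}U+O(\sqrt S/\xi)$. By \eqref{eq:zonal}, the two targets are therefore
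\begin{equation}\label{eq:targets}
T^{(1)}f=-2p_0z,\qquad T^{(2)}f=-2p_0z+2p_0\nu H^{-2}U+o(\sqrt S),
\end{equation}
uniformly on $M$.

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $G_h$ be the integral operator on $\mathbb S^2$ with kernel $(4\pi h^2)^{-1}e^{-|x-y|^2/4h^2}$. Consider the bilinear expression
\[
\mathcal A_h(\Psi,\Phi)=h^{-2}\big(G_h(\Psi\Phi)-\Phi G_h\Psi\big),\qquad\text{which satisfies}\quad\|\mathcal A_h(\Psi,\Phi)\|_\infty\le\frac Ch\|\Psi\|_\infty\|\Phi'\|_\infty .
\]
Let $H\le h\le\sqrt k\,H\log n$. Direct integration gives
\[
G_h1=1-e^{-1/h^2},\qquad G_hz=\big(1-2h^2+(1+2h^2)e^{-1/h^2}\big)z .
\]
For fixed $\psi\in C_c^\infty(-1,1)$, repeated integration by parts in $z$ gives $\|G_h(\psi e^{\pm i\xi z})\|_\infty\le C_l(h\xi)^{-l}$ for every $l$, and $h\xi\ge H^{-d/2}$. Hence, up to errors smaller than any power of $1/n$,
\[
\mathcal A_h(1,z)=-2z,\qquad\mathcal A_h(1,U)=-h^{-2}U,\qquad\mathcal A_h(\Psi_j-1,z)=0 .
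\]
The terms $\mathcal A_h(\Psi_j-1,U)$ and $\mathcal A_h(\Psi_j,E)$ are $O(\xi^{-t}/h)=o(\sqrt S)$. So \eqref{eq:Phi} yields
\[
\mathcal A_h(\Psi_j,\Phi)=-2z+2h^{-2}U+o(\sqrt S).
\]

The Gaussian kernel factorizes on $\mathbb S^2\times N$. The mean of \eqref{eq:gl} is thus $p_0m_h\mathcal A_h(\Psi_j,\Phi)$, where $m_h$ is the integral of the normalized Gaussian kernel over $N$. If $M=(\mathbb S^2)^{d/2}$, then $m_h=(1-e^{-1/h^2})^{d/2-1}$. In general, the expansion in Section~\ref{pf:bv}, applied on $N$ to $J_y$, gives $m_h=1+\sum_{l=1}^{k-1}h^{2l}m^{(l)}+O(h^{2k})$ with bounded functions $m^{(l)}$. The combination defining $K_k$ cancels this sum, and $h^{2k}=o(\sqrt S)$ when $4k>t(d+2)-4$. In both cases, and for both densities,
\[
\Delta_hf=-2p_0z+2p_0\nu h^{-2}U+o(\sqrt S),\qquad H\le h\le H\log n .
\]

Compare this with \eqref{eq:targets}. The bias is $o(\sqrt S)$ at $h=H\log n$ for the first density, and at $h=H$ for the second. At these bandwidths $V(h)\le CS/Q$, by Proposition~\ref{prop:bv} and \eqref{eq:S}. By \eqref{eq:LR} with $\eta<\theta$, there is a constant $C_0$ such that, under each density,
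\[
\inf_{h>0}L(h)\le C_0S/Q\quad\text{with probability tending to one.}
\]

On the other hand, \eqref{eq:targets} gives $\|T^{(1)}f-T^{(2)}f\|_2^2\ge4c_0S$ for a constant $c_0>0$. The Kullback-Leibler divergence between the two laws of the sample is at most $Cn\|\delta\|_\infty^2\le CQ$. Every test between them therefore has an error probability of at least $e^{-CQ}/4$ under one of the two laws \cite[Theorem 2.2]{Tsy09}. Applying this to the test that picks the target nearest to $\tilde g$, we get
\[
\mathbb P\big(\|\tilde g-Tf\|_2^2\ge c_0S\big)\ge e^{-CQ}/4
\]
under one of the two densities. Choosing $Q\ge2\Lambda C_0/c_0$ and using \eqref{eq:S} completes the proof. \qed

\section{Discussion}\label{sec:disc}

The bandwidth of the unnormalized graph Laplacian can be selected from the data alone, with no first-order loss for all but exceptional functions. The fine grid $\cH$ serves only to compete with every $h>0$. If the rule is run on a subset of $\cH$, the same proof gives the oracle inequality with the minimum over that subset. We have not made $n_0$ explicit, nor studied the numerical behavior of the rule.

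The optimal remainder is not determined in every case. We do not know whether the second term of $\varrho_n$, which matters only for small $t$, can be reduced. The lower bound does not cover $d=1$, or odd $d$ with small $k$. Normalized graph Laplacians and spectral losses are not treated here.

\appendix

\section{Appendix: geometric estimates}

We use charts in which the ambient distance to the center is exactly Euclidean. The construction is the usual proof of the Morse lemma.

\begin{lem}\label{lem:chart}
There are $r_0>0$ and diffeomorphisms $\phi_y$ from $\{v\in T_yM:|v|<r_0\}$ onto $\{x\in M:|x-y|<r_0\}$, with volume densities $J_y$, such that
\[
|\phi_y(v)-y|=|v|,\qquad\phi_y(v)=\exp_y\big(v+O(|v|^3)\big),\qquad J_y(v)=1+O(|v|^2).
\]
These estimates, and bounds on the derivatives of $\phi_y$ and $J_y$ of each order, are uniform in $y\in M$.
\end{lem}

\begin{proof}
The second fundamental form is normal to $M$, so $q_y(v)=|\exp_yv-y|^2=|v|^2+O(|v|^4)$. By Taylor's formula, $q_y(v)=\langle Q_y(v)v,v\rangle$, where
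\[
Q_y(v)=\int_0^1(1-s)D^2q_y(sv)\dd s=I+O(|v|^2).
\]
Let $\phi_y$ be the local inverse of $v\mapsto Q_y(v)^{1/2}v$, followed by $\exp_y$. The volume density in normal coordinates is $1+O(|v|^2)$, hence so is $J_y$. Uniformity, and surjectivity for small $r_0$, hold because $M$ is compact and embedded.
\end{proof}

Write $\|g\|_{H^j}=\|(1-\Delta)^{j/2}g\|_2$. For fixed $c>0$ and all $h>0$,
\begin{gather}
\int e^{-c|x-y|^2/h^2}\dd\mu(x)\le Ch^d,\label{eq:vol}\\
\iint e^{-c|x-y|^2/h^2}|g(x)-g(y)|^2\dd\mu(x)\dd\mu(y)\le Ch^{d+2}\|g\|_{H^1}^2.\label{eq:trans}
\end{gather}
Indeed, for nearby pairs one works in a finite atlas, using the Euclidean inequality $\|g(\cdot+v)-g\|_2\le|v|\|\nabla g\|_2$ for \eqref{eq:trans}. For the other pairs the exponential is at most $e^{-c'/h^2}$.

Finally, for $\|f\|_{C^t}\le C_\cF$ and $0<\rho\le1$, there is a smooth function $f_\rho$ with
\begin{equation}\label{eq:moll}
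\|f-f_\rho\|_\infty+\rho\|\nabla(f-f_\rho)\|_\infty\le C\rho^t,\qquad\|f_\rho\|_{C^j}\le C_j\rho^{-j}\quad(j\ge0).
\end{equation}
To get it, use a partition of unity and convolve in charts, at scale $\rho$, with a smooth compactly supported kernel of integral one whose moments of orders $1,\dots,\lceil t\rceil$ vanish.

\section{Appendix: Proofs}\label{app:proofs}

We first collect the tools shared by the proofs.

\paragraph{Kernel bounds.} The function $f$ is Lipschitz for the ambient distance. Hence, for all $h>0$,
\begin{equation}\label{eq:ker}
|a_h(y,x)|+h|\nabla_ya_h(y,x)|+h|\partial_ha_h(y,x)|\le Ch^{-d-1}e^{-c|x-y|^2/h^2}.
\end{equation}
By \eqref{eq:vol}, the left side has $L^q$ norm at most $Ch^{-1-d+d/q}$ in either variable, for $1\le q\le\infty$. The same holds for $\tilde a_h$.

\paragraph{Concentration.} Write $Y\prec Z$ if for every $A$ there is $C$ such that $\mathbb P(|Y|>(\log n)^CZ)\le n^{-A}$ for $n\ge C$. This relation is transitive, is compatible with sums and products, and survives a union bound over polynomially many instances. By a net argument it extends to suprema over $y\in M$, or over $h$ between two powers of $n$, because the Lipschitz constants involved below are bounded by powers of $n$.

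Let $\hat\rP$ be the empirical measure of the whole sample. Bernstein's inequality gives, for $\rP'\in\{\hat\rP,\rP_0,\dots,\rP_3\}$,
\begin{equation}\label{eq:bern}
(\rP'-\rP)g\prec n^{-1/2}\|g\|_2+n^{-1}\|g\|_\infty .
\end{equation}
For a bounded kernel $\kappa(y,z)$, let $\kappa_1(y)=\rP\kappa(y,\cdot)$, $\kappa_2(z)=\rP\kappa(\cdot,z)$ and $\bar\kappa=\kappa-\kappa_1-\kappa_2+\rP\kappa_1$. For two distinct blocks,
\begin{equation}\label{eq:hoeff}
(\rP_i\otimes\rP_j-\rP\otimes\rP)\kappa=(\rP_i-\rP)\kappa_1+(\rP_j-\rP)\kappa_2+(\rP_i\otimes\rP_j)\bar\kappa .
\end{equation}
Let $\|\kappa\|_*=\sup_y\|\kappa(y,\cdot)\|_2+\sup_z\|\kappa(\cdot,z)\|_2$. We use \cite[Theorem 3.3]{GLZ00}, with the operator norm there bounded by the $L^2$ norm. It implies that, for two independent samples of size $N$ and $x\ge1$,
\[
\mathbb P\Big(\Big|\sum_{i,j}\bar\kappa(X_i,X_j')\Big|>Cx^2\big(N\|\kappa\|_2+\sqrt N\|\kappa\|_*+\|\kappa\|_\infty\big)\Big)\le Ce^{-x}.
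\]
Consequently
\begin{equation}\label{eq:glz}
(\rP_i\otimes\rP_j)\bar\kappa\prec n^{-1}\|\kappa\|_2+n^{-3/2}\|\kappa\|_*+n^{-2}\|\kappa\|_\infty .
\end{equation}
By decoupling \cite{dM95}, the same bound holds for $n^{-2}\sum_{i\ne j}\bar\kappa(X_i,X_j)$ when $\kappa$ is symmetric. By conditioning, $g$ and $\kappa$ may be random, provided they are independent of the blocks being averaged over.

\paragraph{An elementary inequality.} Suppose that
\begin{equation}\label{eq:W}
0<s\le1,\qquad nW\ge cs^{-d-2},\qquad nW\ge n^\eta .
\end{equation}
Then
\begin{equation}\label{eq:scale}
ns^2W\ge c(nW)^{d/(d+2)}\ge cn^{\eta/3},\qquad\text{and so}\qquad\frac{\sqrt W}{\sqrt n\,s}+\frac1{ns^2}\le Cn^{-\eta/6}W .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:bv}}\label{pf:bv}

The upper bound on $V$, and the bias bound for $h\ge1$, follow from \eqref{eq:ker}. Let $h\le1$, and take first $k=1$. By Lemma~\ref{lem:chart},
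\[
\Delta_hf(y)=h^{-2}\int_{|v|<r_0/h}K(v)F_y(hv)\dd v+O(e^{-c/h^2}),\qquad F_y=(f\circ\phi_y-f(y))\,(p\circ\phi_y)\,J_y .
\]
The first factor of $F_y$ is $C^t$ and vanishes at $0$, and the others are $C^{t-1}$. So $F_y$ is a polynomial of degree less than $t$, with bounded coefficients and no constant term, plus $O(|v|^t)$. Odd monomials integrate to zero. Since $\int K(v)v_iv_j\dd v=2\delta_{ij}$, the quadratic part integrates to $Tf(y)$. Thus
\[
\Delta_hf=Tf+\sum_{0<2l<t-2}h^{2l}e_l+O(h^{t-2})
\]
with bounded functions $e_l$ that do not depend on $h$.

For general $k$, we combine these expansions at the bandwidths $h\sqrt i$ with coefficients $(-1)^{i-1}\binom ki$. The sum $\sum_{i=1}^k(-1)^{i-1}\binom kii^l$ equals $1$ for $l=0$ and $0$ for $0<l<k$. This proves the bias bound, without using the lower bound on $\|\nabla f\|_2$.

In the same way, uniformly in $x$,
\begin{equation}\label{eq:diag}
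h^{d+2}\|a_h(\cdot,x)\|_2^2=|\nabla f(x)|^2\int_{\R^d}K_k(v)^2v_1^2\dd v+O(h).
\end{equation}
The integral is positive and $\rP|\nabla f|^2\ge C_\cF^{-3}$. This gives the lower bound on $V$. \qed

\subsection{Proof of Proposition~\ref{prop:loss}}

Given $A$, put $q=2A+6$. We prove \eqref{eq:LR} on the larger range $h\in[n^{-q},n]$. Set $s=\min(h,1)$ and $W=R(h)+n^{-1+\eta}$. Then \eqref{eq:W} holds by Proposition~\ref{prop:bv}. Define
\[
\psi(x)=\int\beta_h\,a_h(\cdot,x)\dd\mu,\qquad\zeta(x)=\|a_h(\cdot,x)-\Delta_hf\|_2^2,\qquad\kappa(x,x')=\int a_h(\cdot,x)a_h(\cdot,x')\dd\mu .
\]
Expanding the square gives
\[
L(h)-R(h)=2(\hat\rP-\rP)\psi+\frac1n(\hat\rP-\rP)\zeta-\frac1n\|\Delta_hf\|_2^2+\frac1{n^2}\sum_{i\ne j}\bar\kappa(X_i,X_j).
\]
By \eqref{eq:ker} and the Schur test, $\|\psi\|_2\le C\sqrt W/s$ and $\|\psi\|_\infty\le C/s$. Also $\|\zeta\|_\infty+\|\kappa\|_\infty\le Cs^{-d-2}$ and $\|\kappa(x,\cdot)\|_1\le Cs^{-2}$, so $\|\kappa\|_*\le Cs^{-2-d/2}$. Hence \eqref{eq:bern}, \eqref{eq:glz} and \eqref{eq:scale} give
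\[
L(h)-R(h)\prec\frac{\sqrt W}{\sqrt n\,s}+\frac1{ns}+\frac1{n^{3/2}s^{d+2}}+\frac1{ns^{2+d/2}}\le Cn^{-\eta/6}W .
\]
A net in $h$ yields \eqref{eq:LR} on $[n^{-q},n]$.

We turn to \eqref{eq:grid}, and first exclude small bandwidths. If $n^{-q}\le h\le n^{-1/(d+2)}$, then $R(h)\ge c$, and so $L(h)\ge c/2$. To treat $h<n^{-q}$, note that with probability at least $1-Cn^{-A-1}$ all sample points are $n^{-q/2}$ apart and $\hat\rP|\nabla f|^2\ge c$. By \eqref{eq:ker}, $|\kappa(x,x')|\le Ch^{-d-2}e^{-c|x-x'|^2/h^2}$. With \eqref{eq:diag}, this gives on that event, for all $h<n^{-q}$,
\[
\|\hat\Delta_hf\|_2^2=\frac1{n^2}\sum_{i,j}\kappa(X_i,X_j)\ge\frac{c-Ch-Cne^{-cn^q}}{nh^{d+2}},
\]
and so $L(h)\ge1$. On the other hand, $\min_\cH L=o(1)$ by \eqref{eq:LR} and Proposition~\ref{prop:bv}. The infimum in \eqref{eq:grid} may therefore be restricted to $h\ge n^{-1/(d+2)}$.

On that range $\|h\partial_h\hat\Delta_hf\|_2\le C\sqrt n$ by \eqref{eq:ker}, and $\|\hat\Delta_hf\|_2\le C/n$ when $h\ge n$. So each such $h$ has some $h'\in\cH$ with $\|\hat\Delta_hf-\hat\Delta_{h'}f\|_2\le Cn^{-1/2}$. Then $L(h')\le(1+\epsilon)L(h)+C/(\epsilon n)$, which proves \eqref{eq:grid}. \qed

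\subsection{Proof of Proposition~\ref{prop:comp}}\label{pf:comp}

Fix $h,h'\in\cH$ and set
\[
s=\min(h,h',1),\qquad W=R(h)+R(h')+n^\eta\varrho_n,\qquad u=\E\hat u=\beta_h-\beta_{h'} .
\]
Then \eqref{eq:W} holds, $ns^{d+2}\ge1$ and $\|u\|_2\le2\sqrt W$. There are polynomially many pairs, and $\lambda$ exceeds every power of $\log n$. So it is enough to show that
\begin{equation}\label{eq:goal}
\hat\Gamma(h,h')-R(h)+R(h')\prec\lambda^{-1/2}W .
\end{equation}
Since $\lambda=n^{o(1)}$, any error of size $n^{-c}W$ is acceptable. We use three lemmas, proved in Section~\ref{pf:lemmas}.

\begin{lem}\label{lem:w}
With overwhelming probability, $\|wp-1\|_\infty\le Cr$ and $\|w\|_{C^1}\le C$.
\end{lem}

\begin{lem}\label{lem:adj}
For every $\tau>0$ and $g\in C^1$, the function $g^*(z)=\int a_\tau(y,z)g(y)\dd\rP(y)$ satisfies $\|g^*\|_2\le C\|g\|_{H^1}$ and $\|g^*\|_\infty\le C\|g\|_{C^1}$. The same holds with $\tilde a_\tau$ in place of $a_\tau$.
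\end{lem}

\begin{lem}\label{lem:grad}
We have $\|u\|_{H^1}\le Cn^{1/2-\eta/12}\,W$.
\end{lem}

\paragraph{Step 1: the function $g=w\hat u$.} By \eqref{eq:ker} and \eqref{eq:bern},
\[
\|\hat u-u\|_\infty+s\|\nabla(\hat u-u)\|_\infty\prec(ns^{d+2})^{-1/2}\le C\min(1,\sqrt W).
\]
Also $\|u\|_\infty\le C$ by Proposition~\ref{prop:bv}, and $\|\nabla u\|_\infty\le Cs^{-2}$ by \eqref{eq:ker}. With Lemmas~\ref{lem:w} and~\ref{lem:grad} and with \eqref{eq:scale}, we get
\begin{equation}\label{eq:g}
\|g\|_2\prec\sqrt W,\qquad\|g\|_\infty\prec1,\qquad\|g\|_{C^1}\prec s^{-2},\qquad\|g\|_{H^1}\prec n^{1/2-\eta/12}W .
\end{equation}
The same bounds hold for $\hat u$.

\paragraph{Step 2: the bias of the pilot.} The function $\hat u$ is independent of block $0$. So \eqref{eq:bern} gives $(\rP_0-\rP)(\hat u^2)\prec n^{-1/2}\|\hat u\|_2+n^{-1}$. Since $\hat\delta\ge1/n$, it follows that
\begin{equation}\label{eq:delta}
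\|\hat u\|_2^2\prec\hat\delta\prec W .
\end{equation}
Let $\sigma=\min\{\frac{t-2}{d+2},\frac12\}$. We have $b^{d+2}\le\lambda/n\le1$ and $2\lceil(d+2)/4\rceil\ge(d+2)/2$. Hence Proposition~\ref{prop:bv} gives $\|\tilde\beta_b\|_\infty\le Cb^{\sigma(d+2)}$. By \eqref{eq:delta} and the definition of $b$,
\begin{equation}\label{eq:pilot}
\rP(g\tilde\beta_b)\prec\lambda^\sigma n^{-2\sigma}\hat\delta^{1/2-\sigma}
\prec\lambda^\sigma W\big(Wn^{\frac{4\sigma}{1+2\sigma}}\big)^{-\frac{1+2\sigma}2}\le\lambda^{1/2}n^{-\eta/2}W .
\end{equation}
The last inequality holds because $\frac{4\sigma}{1+2\sigma}=\min\{\frac{4(t-2)}{2t+d-2},1\}$, so that $\varrho_n\ge n^{-4\sigma/(1+2\sigma)}$.

\paragraph{Step 3: the conditional mean.} Put
\[
\gamma=a_h+a_{h'}-2\tilde a_b,\qquad v(y)=\rP\gamma(y,\cdot)=(\beta_h+\beta_{h'}-2\tilde\beta_b)(y).
\]
Given blocks $0$ and $1$, the mean of $\rP_3(g\hat v)$ is
\[
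\rP(gv)=\int wp\,(\beta_h^2-\beta_{h'}^2)\dd\mu+(\rP_1-\rP)\psi-2\rP(g\tilde\beta_b),
\]
where
\[
\psi(x)=\int(a_h-a_{h'})(y,x)\,w(y)(\beta_h+\beta_{h'})(y)\dd\rP(y)
\]
depends only on block $0$. By \eqref{eq:ker} and the Schur test, $\|\psi\|_2\prec\sqrt W/s$ and $\|\psi\|_\infty\prec1/s$. So $(\rP_1-\rP)\psi\prec n^{-\eta/6}W$ by \eqref{eq:bern} and \eqref{eq:scale}. Together with Lemma~\ref{lem:w} and \eqref{eq:pilot}, this gives
\[
\rP(gv)-\|\beta_h\|_2^2+\|\beta_{h'}\|_2^2\prec n^{-c}W .
\]

\paragraph{Step 4: the fluctuation of blocks $2$ and $3$.} The kernel $\kappa(y,z)=g(y)\gamma(y,z)$ depends only on blocks $0$ and $1$, and
\[
\rP_3(g\hat v)-\rP(gv)=(\rP_3\otimes\rP_2-\rP\otimes\rP)\kappa .
\]
We bound the three terms of \eqref{eq:hoeff}. First, $\kappa_1=gv$ and $\|v\|_\infty\le C$, so
\[
(\rP_3-\rP)\kappa_1\prec\sqrt{W/n}+1/n\le2n^{-\eta/2}W .
\]
Second, by Lemma~\ref{lem:adj}, \eqref{eq:g} and \eqref{eq:scale},
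\[
(\rP_2-\rP)\kappa_2\prec n^{-1/2}\|g\|_{H^1}+n^{-1}\|g\|_{C^1}\prec n^{-\eta/12}W .
\]
Third, let $Z=n^{-2}\min(b,s)^{-d-2}$. By \eqref{eq:W} and \eqref{eq:delta}, $Z\le\hat\delta/\lambda+CW/n\prec W/\lambda$. By \eqref{eq:ker}, $\|\gamma\|_*\le Cn\sqrt Z$ and $\|\gamma\|_\infty\le Cn^2Z$. So \eqref{eq:glz} and $W\ge1/n$ give
\[
(\rP_3\otimes\rP_2)\bar\kappa\prec\|g\|_2\sqrt Z+\|g\|_\infty\big(\sqrt{Z/n}+Z\big)\prec\lambda^{-1/2}W .
\]

\paragraph{Step 5: the variance terms.} Now take $\kappa(y,x)=w(y)a_h(y,x)^2/n$, so that $\hat V(h)=(\rP_3\otimes\rP_1)\kappa$. Lemma~\ref{lem:w} gives $(\rP\otimes\rP)\kappa-V(h)\prec rW$. By \eqref{eq:ker} and \eqref{eq:W},
\[
\|\kappa_1\|_\infty+\|\kappa_2\|_\infty\prec W,\qquad\|\kappa\|_2+\|\kappa\|_*\prec s^{-d/2}W,\qquad\|\kappa\|_\infty\prec s^{-d}W .
\]
Since $s^{-d}\le n$, the bounds \eqref{eq:bern}--\eqref{eq:glz} give $\hat V(h)-V(h)\prec(r+n^{-1/2})W$. The same holds for $h'$. Steps 3, 4 and 5 together prove \eqref{eq:goal}. \qed

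\subsection{Proof of Theorem~\ref{thm:ratio}}

We shall construct $\mathcal N$, containing the constants, such that every $f\in C^3\setminus\mathcal N$ satisfies
\begin{equation}\label{eq:sat}
\|\beta_h\|_2\ge c_f\min(h,1)^2\qquad\text{for all }h>0,
\end{equation}
with $c_f>0$. Let us check that this is enough. Such a pair $(p,f)$ lies in $\cF_3$ for some $C_\cF$. By \eqref{eq:sat} and Propositions~\ref{prop:bv} and~\ref{prop:loss}, $\inf_{h>0}L(h)\ge c_f'n^{-4/(d+6)}$ with overwhelming probability. For $t=3$,
\[
\varrho_n=n^{-\frac{3d+2}{4d+4}}+n^{-\frac4{d+4}},
\]
and both exponents exceed $4/(d+6)$ for every $d\ge1$. Theorem~\ref{thm:oracle}, with $A=2$ and small $\eta$, and the Borel-Cantelli lemma then give the result.

\paragraph{Small bandwidths.} For $f,\varphi\in C^3$, symmetrization gives
\[
\rP(\varphi\Delta_hf)=-\frac1{2h^{d+2}}\iint K\Big(\frac{x-y}h\Big)(f(x)-f(y))(\varphi(x)-\varphi(y))\dd\rP(x)\dd\rP(y).
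\]
Consider the function $(f\circ\phi_y-f(y))(\varphi\circ\phi_y-\varphi(y))(p\circ\phi_y)J_y$. Its first two factors vanish at $0$. It is therefore a sum of homogeneous polynomials of degrees $2,3,4$, plus $o(|v|^4)$ uniformly in $y$. Degree $2$ contributes $-\int p^2\langle\nabla f,\nabla\varphi\rangle\dd\mu=\rP(\varphi Tf)$, and degree $3$ contributes nothing. So the bilinear form
\[
\mathcal Q(f,\varphi)=\lim_{h\to0}h^{-2}\,\rP\big(\varphi(\Delta_hf-Tf)\big)
\]
exists and is given by the part of degree $4$.

When $\varphi=f$, the terms of that part carrying four derivatives of $f$ are
\[
p(y)\Big[\tfrac14D^2f(v,v)^2+\tfrac13Df(v)\,D^3f(v,v,v)\Big],
\]
with derivatives taken in the chart at $0$. These agree with covariant derivatives up to terms $O(|\nabla f|)$. Every other term has coefficients $O(|\nabla f|^2+|\nabla f||\nabla^2f|)$. Computing the Gaussian moments, we find
\[
\mathcal Q(f,f)=-\frac12\int p^2\big[(\Delta f)^2+2|\nabla^2f|^2+4\langle\nabla f,\nabla\Delta f\rangle\big]\dd\mu+O(\|f\|_{H^1}\|f\|_{H^2}).
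\]
By integration by parts and Bochner's formula, both $-\int p^2\langle\nabla f,\nabla\Delta f\rangle$ and $\int p^2|\nabla^2f|^2$ equal $\int p^2(\Delta f)^2$ up to an error of the same type. Hence
\[
\mathcal Q(f,f)=\frac12\int p^2(\Delta f)^2\dd\mu+O(\|f\|_{H^1}\|f\|_{H^2}).
\]
Let $\mathcal N_0=\{f\in C^3:\mathcal Q(f,\cdot)=0\}$, a linear space containing the constants. On it $\|f\|_{H^2}\le C\|f\|_{H^1}$, so it is finite-dimensional by Rellich's theorem. If $f\notin\mathcal N_0$, the Cauchy-Schwarz inequality gives $\liminf_{h\to0}h^{-2}\|\beta_h\|_2>0$.

\paragraph{The other bandwidths.} Work with complex-valued functions. By elliptic regularity and connectedness, $T$ is an isomorphism from $H^2$ modulo constants onto $\{g\in L^2:\rP g=0\}$. The operator $\Delta_h$ acts between the same spaces, and it is compact because it is bounded on $L^2$. It is holomorphic in $h\in\mathbb C\setminus\{0\}$, and its norm tends to $0$ as $h\to\infty$.

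The analytic Fredholm theorem \cite[Theorem VI.14]{RS80} states that if $I$ minus a holomorphic family of compact operators on a connected open set is invertible at one point, then it is invertible outside a discrete set. We apply it to $I-T^{-1}\Delta_h$. It shows that the finite-dimensional spaces $\mathcal N_h=\{f\in C^3:\Delta_hf=Tf\}$ reduce to the constants for all but countably many $h>0$.

Take $\mathcal N=\bigcup_{h\ge0}\mathcal N_h$. If $f\notin\mathcal N$, the function $h\mapsto\|\beta_h\|_2$ is continuous and positive on $(0,\infty)$, and tends to $\|Tf\|_2>0$ at infinity. With the bound near $0$, this proves \eqref{eq:sat}. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

Let $h=n^{-1/(2t+d-2)}$. By Proposition~\ref{prop:bv}, $\E L(h)\le R(h)\le Ch^{2(t-2)}$. The second term of $\varrho_n$ is $h^{4(t-2)}$. For the first term, note that
\[
\theta=\frac{d+2}{td+2t+d-2}<\frac{d+2}{2t+d-2},\qquad h^{2(t-2)}=n^{-1+\frac{d+2}{2t+d-2}} .
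\]
So $n^\eta\varrho_n=o(h^{2(t-2)})$ for small $\eta$. By \eqref{eq:ker}, $L(\hat h)\le Cn$ always. Theorem~\ref{thm:oracle} with $A=2$ now gives the upper bound.

The lower bound is the standard argument for a density derivative. Fix a smooth nonconstant $f$, a chart on which $|\nabla f|\ge c$, and $J\asymp h^{-d}$ disjoint coordinate balls of radius $h$ with centers $x_j$. Let $\psi\ne0$ be smooth, supported in the unit ball, and of integral zero. Let $\psi_j$ be $h^{t-1}\psi((\cdot-x_j)/h)$ divided by the volume density of the chart. For $\omega\in\{0,1\}^J$, set
\[
p_\omega=\frac1{\mu(M)}+\sum_j\omega_j\psi_j .
\]
The pairs $(p_\omega,f)$ belong to $\cF_t$ when $C_\cF$ and $n$ are large. The derivatives of $\psi$ in unit directions have $L^2$ norms bounded below. Hence
\[
\|\psi_j\Delta f+2\langle\nabla\psi_j,\nabla f\rangle\|_2^2\ge ch^{2t-4+d}.
\]
Writing $d_H$ for the Hamming distance, the targets thus satisfy
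\[
\|T^\omega f-T^{\omega'}f\|_2\ge ch^{t-2+d/2}\sqrt{d_H(\omega,\omega')}\ge ch^{t-2}\,d_H(\omega,\omega')/J .
\]
When $d_H(\omega,\omega')=1$, the laws of the sample have Kullback-Leibler divergence at most $Cnh^{2t-2+d}=C$. By Assouad's lemma \cite[Theorem 2.12]{Tsy09}, every estimator $\hat\omega$ then satisfies $\max_\omega\E\,d_H(\hat\omega,\omega)\ge Je^{-C}/4$. Taking for $\hat\omega$ the index of the target nearest to $\tilde g$ gives the lower bound $ch^{t-2}$. \qed

\subsection{Proofs of the technical lemmas in Section~\ref{pf:comp}}\label{pf:lemmas}

\subsubsection{Proof of Lemma~\ref{lem:w}}

By \eqref{eq:bern} and \eqref{eq:vol},
\[
\|\hat p-\E\hat p\|_\infty+r\|\nabla(\hat p-\E\hat p)\|_\infty\prec(nr^d)^{-1/2}=r^{3/2}.
\]
By Lemma~\ref{lem:chart}, $\E\hat p=p+O(r)$. For a unit vector $e\in T_yM$,
\[
\langle e,\nabla\E\hat p(y)\rangle=\frac1{2r^{d+2}}\int K\Big(\frac{y-x}r\Big)\langle e,x-y\rangle\dd\rP(x).
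\]
This is half the mean of \eqref{eq:gl} for the function $x\mapsto\langle e,x\rangle$, so it is bounded by the bias estimate of Proposition~\ref{prop:bv}. The lemma follows because $p\ge1/C_\cF$. \qed

\subsubsection{Proof of Lemma~\ref{lem:adj}}

Since $a_\tau(y,z)=-a_\tau(z,y)$,
\[
g^*(z)=\int a_\tau(y,z)(g(y)-g(z))\dd\rP(y)-g(z)\Delta_\tau f(z).
\]
Here $\|\Delta_\tau f\|_\infty\le C$ by Proposition~\ref{prop:bv}. By \eqref{eq:ker} and \eqref{eq:vol}, the integral is at most $C\|g\|_{C^1}$ in absolute value. By the Cauchy-Schwarz inequality, its square is at most
\[
C\tau^{-d-2}\int e^{-c|y-z|^2/\tau^2}|g(y)-g(z)|^2\dd\mu(y).
\]
Integrating over $z$ and using \eqref{eq:trans} gives the $L^2$ bound. \qed

\subsubsection{Proof of Lemma~\ref{lem:grad}}

Set $\rho=\min\{s,(s^2\sqrt W)^{1/t}\}$, so that $\rho^ts^{-2}\le\sqrt W$. We first show that
\begin{equation}\label{eq:rho}
n\rho^2W\ge cn^{\eta/3}.
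\end{equation}
If $\rho=s$, this is \eqref{eq:scale}. Otherwise, use $s^4\ge c(nW)^{-4/(d+2)}$ and $nW\ge n^{\theta+\eta}$ to get
\[
(n\rho^2W)^t=(nW)^ts^4W\ge c\,\frac{(nW)^{1/\theta}}n\ge cn^{\eta/\theta}.
\]
Since $\theta t\le3$, this proves \eqref{eq:rho}.

Next write $u=F-fG$, where $F(y)$ and $G(y)$ are the integrals of
\[
h^{-d-2}K_k\big((y-x)/h\big)-h'^{-d-2}K_k\big((y-x)/h'\big)
\]
against $f(x)\dd\rP(x)$ and $\dd\rP(x)$ respectively. Differentiating the kernel gives $\|F\|_{C^j}+\|G\|_{C^j}\le C_js^{-2-j}$ for every $j$. With $f_\rho$ as in \eqref{eq:moll}, let $u_\rho=F-f_\rho G$. Since $\rho\le s$,
\[
\|u-u_\rho\|_\infty+\rho\|\nabla(u-u_\rho)\|_\infty\le C\rho^ts^{-2}\le C\sqrt W,\qquad\|u_\rho\|_{H^j}\le C_js^{-2}\rho^{-j}.
\]
In particular $\|u_\rho\|_2\le C\sqrt W$. H\"older's inequality in an eigenbasis of $\Delta$ gives
\[
\|u_\rho\|_{H^1}\le\|u_\rho\|_2^{1-1/j}\|u_\rho\|_{H^j}^{1/j}\le C_j\frac{\sqrt W}\rho\big(s^{-2}W^{-1/2}\big)^{1/j}\le C_jn^{2/j}\frac{\sqrt W}\rho .
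\]
Hence $\|u\|_{H^1}\le C_jn^{2/j}\sqrt W/\rho$. By \eqref{eq:rho}, $\sqrt W/\rho\le Cn^{1/2-\eta/6}W$. Choosing $j\ge24/\eta$ completes the proof. \qed

\end{document}
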